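# A short proof of the three-column restriction rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee found a positive formula for the restriction of the Schur module $\mathbb S^\lambda\mathbb C^n$ to the symmetric group when $\lambda$ has at most three columns. We prove it directly from the definition, by evaluating the dual Cauchy identity at a permutation matrix and three variables. The proof takes about a page and uses no plethysm. The same method gives a short proof of Lee's plethysm theorem and extends to four columns.

## 1. The theorem and previous work

For a partition $\mu$ of $n$, the *restriction coefficient* $r_\lambda^\mu$ is the multiplicity of the Specht module $V_\mu$ in $\mathbb S^\lambda\mathbb C^n$, where $\mathfrak S_n$ acts through permutation matrices. Write $\lambda'$ for the conjugate of $\lambda$, and put
$$F_\lambda=\sum_\mu r_\lambda^\mu\, s_\mu,\qquad H=1+h_1+h_2+\cdots,$$
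where $\mu$ runs over partitions of all sizes. Thus $r_\lambda^\mu=\langle F_\lambda,s_\mu\rangle$.

**Theorem 1** (Lee [L2, Theorem 1.3]). *If $\lambda_1\le 3$, then*
$$F_\lambda=H\sum_{r,\nu}e_r\,s_{\alpha(r,\nu)}\,s_{\lambda/\nu'},$$
*where*
$$\alpha(r,\nu)=\tfrac12\bigl(\nu_1+\nu_2-\nu_3-r,\;\ \nu_1-\nu_2+\nu_3-r,\;\ -\nu_1+\nu_2+\nu_3-r\bigr).$$
*The sum is over integers $r\ge0$ and partitions $\nu$ such that $\nu'\subseteq\lambda$ and the last entry of $\alpha(r,\nu)$ is a nonnegative integer.*

**Previous work.** Littlewood's formula $r_\lambda^\mu=\langle s_\lambda,s_\mu[H]\rangle$ holds for all $\lambda$ and $\mu$ [Li], but it is not a combinatorial rule. Narayanan, Paul, Prasad and Srivastava [N2] gave such a rule when $\mu$ is a column and $\lambda$ is a hook or has at most two columns.

The only earlier proof of Theorem 1 that I know is Lee's. (I follow the arXiv version of [L2].) It has four stages:

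1. Littlewood's formula turns the problem into one about the adjoint of plethysm by $H$.
2. Plethystic calculus gives the adjoint of plethysm by $h_r$ on products of elementary symmetric functions.
3. Expanding and reassembling Jacobi–Trudi determinants gives a theorem on plethysm coefficients (Theorem 4 below).
4. The cases $r=0,1,2,3$ and $r\ge4$ are combined using an iterated coproduct and a limit.

**What is new.** We replace these stages with a single generating function, which we factor and then expand. The proof needs no plethysm, adjoint operators, Hopf algebra structure or Jacobi–Trudi identities, and it has no case distinctions. It uses neither Littlewood's formula nor any result of [L2].

Sections 2 and 3 contain the whole proof. Section 4 recovers Lee's tableau rule and plethysm theorem. Section 5 gives a positive formula for four columns, which to my knowledge is new.

**Credit.** The two ingredients are known separately, and both are proved below.

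- Identity (4) is a generating-function form of the known $\mathfrak S_n$-decomposition of tensor products of exterior powers; see Orellana–Zabrocki [OZ] and Lee [L1, Theorem 1.4(b)]. Similar cycle-by-cycle computations appear in [N1].
- Lemma 2 is the classical complementation symmetry of Schur polynomials. Briand, Orellana and Rosas [BOR] applied it to plethysm coefficients, and our proof of Theorem 4 is an instance of their method.

## 2. Textbook facts

Everything in this section is in [M, Chapter I, §§2–5, §7 and Appendix A]. Symmetric functions written without arguments are in the variables $x=(x_1,x_2,\dots)$. Put
$$H(t)=\sum_{r\ge0}h_rt^r=\prod_i(1-x_it)^{-1},\qquad E(t)=\sum_{r\ge0}e_rt^r=\prod_i(1+x_it).$$
Then $H=H(1)$, and
$$\log H(t)=\sum_{m\ge1}t^m\,\frac{p_m}m,\qquad \log E(t)=-\sum_{m\ge1}(-t)^m\,\frac{p_m}m. \tag{1}$$

**Schur polynomials.** Let $y=(y_1,\dots,y_k)$. The polynomials
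$$s_\alpha(y)=\det\bigl(y_i^{\alpha_j+k-j}\bigr)\big/\det\bigl(y_i^{k-j}\bigr),\qquad \ell(\alpha)\le k,$$
are linearly independent, and $s_\alpha(y)=0$ if $\ell(\alpha)>k$. The Cauchy identity and its dual are
$$\prod_jH(y_j)=\sum_\alpha s_\alpha(x)\,s_\alpha(y),\qquad \prod_jE(y_j)=\sum_\beta s_\beta(x)\,s_{\beta'}(y). \tag{2}$$
Let $c^\lambda_{\nu\beta}$ be the coefficient of $s_\lambda$ in $s_\nu s_\beta$. It is unchanged when all three partitions are conjugated. By definition $s_{\lambda/\nu}=\sum_\beta c^\lambda_{\nu\beta}s_\beta$, and this vanishes unless $\nu\subseteq\lambda$.

**Characters.** The trace of a matrix $w$ on $\mathbb S^\lambda\mathbb C^n$ is $s_\lambda(w)$, the value of $s_\lambda$ at the eigenvalues of $w$. Frobenius's character formula therefore gives
$$F_\lambda=\sum_\rho s_\lambda(w_\rho)\,\frac{p_\rho}{z_\rho}. \tag{3}$$
Here $\rho=(1^{k_1}2^{k_2}\cdots)$ runs over all partitions, $w_\rho$ is a permutation matrix of cycle type $\rho$, and $z_\rho=\prod_m m^{k_m}k_m!$.

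## 3. Proof of Theorem 1

**Lemma 2.** *Let $d=y_1\cdots y_k$, let $\ell(\alpha)\le k$, and let $u\ge0$ be an integer. Put $N=u+|\alpha|$. Then*
$$d^{\,u}\,s_\alpha(d/y_1,\dots,d/y_k)=s_{(N-\alpha_k,\dots,N-\alpha_1)}(y).$$

*Proof.* By homogeneity, the left side is
$$d^N\,\frac{\det\bigl(y_i^{-\alpha_j-k+j}\bigr)}{\det\bigl(y_i^{-k+j}\bigr)}=\frac{\det\bigl(y_i^{N-\alpha_j+j-1}\bigr)}{\det\bigl(y_i^{j-1}\bigr)}.$$
Reversing the order of the columns in both determinants gives the right side. ∎

Let $a,b,c$ be variables. All series below have finitely many nonzero terms in each degree in $x$.

**Step 1: factor.** The matrix $w$ of an $m$-cycle satisfies $\det(I+tw)=1-(-t)^m$. So the dual Cauchy identity, with $x$ specialized to the eigenvalues of $w_\rho$, reads
$$\sum_\lambda s_\lambda(w_\rho)\,s_{\lambda'}(a,b,c)=\det(I+aw_\rho)\det(I+bw_\rho)\det(I+cw_\rho)=\prod_m q_m^{k_m},$$
where
$$\begin{aligned}q_m&=\bigl(1-(-a)^m\bigr)\bigl(1-(-b)^m\bigr)\bigl(1-(-c)^m\bigr)\\&=1-(-abc)^m+(bc)^m+(ac)^m+(ab)^m-(-a)^m-(-b)^m-(-c)^m.\end{aligned}$$
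Multiply by $p_\rho/z_\rho$ and sum over all $\rho$. By (3),
$$\sum_\lambda F_\lambda\,s_{\lambda'}(a,b,c)=\prod_{m\ge1}\sum_{k\ge0}\frac1{k!}\Bigl(\frac{q_mp_m}{m}\Bigr)^{k}=\exp\sum_{m\ge1}q_m\frac{p_m}m.$$
By (1), each of the eight terms of $q_m$ contributes one factor:
$$\sum_\lambda F_\lambda\,s_{\lambda'}(a,b,c)=H\cdot E(abc)\cdot H(bc)H(ac)H(ab)\cdot E(a)E(b)E(c). \tag{4}$$

**Step 2: expand.** By (2), the right side of (4) is
$$H\sum_{r,\alpha,\beta}e_r\,s_\alpha\,s_\beta\cdot(abc)^r\,s_\alpha(bc,ac,ab)\cdot s_{\beta'}(a,b,c),$$
where $r\ge0$ and $\ell(\alpha)\le3$. By Lemma 2, $(abc)^rs_\alpha(bc,ac,ab)=s_\nu(a,b,c)$, where
$$\nu=(r+\alpha_1+\alpha_2,\;\ r+\alpha_1+\alpha_3,\;\ r+\alpha_2+\alpha_3). \tag{5}$$
The polynomials $s_{\lambda'}(a,b,c)$ with $\lambda_1\le3$ are linearly independent, and the others vanish. Comparing their coefficients in (4) gives, for $\lambda_1\le3$,
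$$F_\lambda=H\sum_{r,\alpha}e_r\,s_\alpha\sum_\beta c^{\lambda'}_{\nu\beta'}\,s_\beta=H\sum_{r,\alpha}e_r\,s_\alpha\,s_{\lambda/\nu'}. \tag{6}$$

This is Theorem 1, indexed by $\alpha$ instead of $\nu$. Indeed, only terms with $\nu'\subseteq\lambda$ contribute, and solving (5) gives $\alpha=\alpha(r,\nu)$. Conversely, any partition $\nu$ with $\nu'\subseteq\lambda$ has at most three parts. The consecutive differences of $\alpha(r,\nu)$ are then the nonnegative integers $\nu_2-\nu_3$ and $\nu_1-\nu_2$. So $\alpha(r,\nu)$ is a partition exactly when its last entry is a nonnegative integer. ∎

*Example.* For $\lambda=(3)$, the contributing pairs $(r,\alpha)$ in (6) are $(0,\varnothing)$, $(0,(1))$ and $(1,\varnothing)$. Hence $F_{(3)}=H\cdot(h_3+h_1^2+h_1)$. The three terms correspond to the three orbits of cubic monomials, $v_iv_jv_k$, $v_i^2v_j$ and $v_i^3$.

## 4. Lee's tableau rule and plethysm theorem

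**Corollary 3** ([L2, Corollary 4.1]). *If $\lambda_1\le3$, then $r_\lambda^\mu$ counts the tuples $(r,\nu,\lambda^{(1)},\lambda^{(2)},\lambda^{(3)},T^{(1)},T^{(2)})$ such that $(r,\nu)$ is as in Theorem 1, the $\lambda^{(i)}$ are partitions, and:*

- *$T^{(1)}$ is a Littlewood–Richardson tableau of shape $\lambda/\nu'$ and content $\lambda^{(1)}$;*
- *$T^{(2)}$ is a Littlewood–Richardson tableau of shape $\lambda^{(2)}/\lambda^{(1)}$ and content $\alpha(r,\nu)$;*
- *$\lambda^{(3)}/\lambda^{(2)}$ is a vertical strip with $r$ boxes;*
- *$\mu/\lambda^{(3)}$ is a horizontal strip.*

*Proof.* As in [L2], expand $H\,e_r\,s_{\alpha(r,\nu)}\,s_{\lambda/\nu'}$ from right to left, using the Littlewood–Richardson rule twice and then the two Pieri rules. ∎

Our proof of Theorem 1 did not need Lee's plethysm theorem, but that theorem also follows quickly from Lemma 2.

**Theorem 4** ([L2, Theorem 1.1]). *Let $r\ge0$ and $\lambda_1\le r+1$. Put $\alpha=\mu$ if $r$ is even and $\alpha=\mu'$ if $r$ is odd. Then $\langle s_\lambda,s_\mu[h_r]\rangle=1$ if $\ell(\alpha)\le r+1$ and $\lambda'_i=|\mu|-\alpha_{r+2-i}$ for $1\le i\le r+1$. Otherwise it is $0$.*

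*Proof.* Let $\omega$ be the ring involution $s_\lambda\mapsto s_{\lambda'}$, which sends $p_m$ to $(-1)^{m-1}p_m$. We first recall why
$$\omega(f[h_r])=(\omega^rf)[e_r].$$
Both sides are ring homomorphisms in $f$, so it suffices to take $f=p_m$. That case follows by expanding $h_r$ in power sums, because for $|\rho|=r$,
$$\omega(p_m[p_\rho])=(-1)^{mr-\ell(\rho)}p_m[p_\rho]=(-1)^{(m-1)r}p_m[\omega p_\rho].$$

Now take $f=s_\mu$ and evaluate at $y=(y_1,\dots,y_{r+1})$. The monomials of $e_r(y)$ are the $d/y_i$, where $d=y_1\cdots y_{r+1}$. Hence
$$\sum_{\lambda_1\le r+1}\langle s_\lambda,s_\mu[h_r]\rangle\,s_{\lambda'}(y)=s_\alpha(d/y_1,\dots,d/y_{r+1}).$$
The right side is zero if $\ell(\alpha)>r+1$. Otherwise, by Lemma 2 with $u=0$, it is $s_{(|\mu|-\alpha_{r+1},\dots,|\mu|-\alpha_1)}(y)$. ∎

## 5. Four columns

Nothing above depends on this section.

The action on $\bigwedge^2\mathbb C^4\cong\mathbb C^6$ identifies $SL_4/\{\pm1\}$ with $SO_6$ [FH, Lecture 19]. So if $\ell(\kappa)\le4$ and $|\kappa|$ is even, then $\mathbb S^\kappa\mathbb C^4$ is an irreducible $SO_6$-module. Let $b_{\gamma\kappa}$ be its multiplicity in the restriction of $\mathbb S^\gamma\mathbb C^6$ to $SO_6$.

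**Proposition 5.** *If $\lambda_1\le4$, then*
$$F_\lambda=H\sum_{r,\alpha,\gamma,\kappa,\tau}b_{\gamma\kappa}\,c^\tau_{\nu\kappa}\;h_r\,s_{\alpha'}\,s_\gamma\,s_{\lambda/\tau'},\qquad \nu_i=r+|\alpha|-\alpha_{5-i}\quad(1\le i\le4).$$
*Here $r\ge0$, the partitions $\alpha,\kappa,\tau$ have at most four parts, $\gamma$ has at most six parts, and $|\kappa|=2|\gamma|$.*

*Proof.* Repeat Step 1 with $y=(y_1,\dots,y_4)$ and $d=y_1y_2y_3y_4$. Now $q_m$ has a term $M^m$ for each squarefree monomial $M$ of even degree, and a term $-(-M)^m$ for each one of odd degree. Therefore
$$\sum_\lambda F_\lambda\,s_{\lambda'}(y)=H\cdot\Bigl(H(d)\prod_iE(d/y_i)\Bigr)\Bigl(\prod_{i<j}H(y_iy_j)\Bigr)\Bigl(\prod_iE(y_i)\Bigr).$$

By (2) and Lemma 2, the first bracket is $\sum_{r,\alpha}h_r\,s_{\alpha'}\,s_\nu(y)$. The third is $\sum_\beta s_\beta\,s_{\beta'}(y)$.

In the second bracket, the coefficient of $s_\gamma$ is the character of the $GL_4$-module $\mathbb S^\gamma(\bigwedge^2\mathbb C^4)$, which has degree $2|\gamma|$. Distinct partitions $\kappa$ of the same size give non-isomorphic $SL_4$-modules. So this character is $\sum_{|\kappa|=2|\gamma|}b_{\gamma\kappa}\,s_\kappa(y)$.

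Finally, write $s_\nu(y)s_\kappa(y)=\sum_\tau c^\tau_{\nu\kappa}s_\tau(y)$ and compare coefficients of $s_{\lambda'}(y)$ as in (6). ∎

To turn this into a combinatorial rule, let $W$ be the irreducible $O_6$-module labelled by the partition
$$\sigma=\tfrac12\bigl(\kappa_1+\kappa_2-\kappa_3-\kappa_4,\;\ \kappa_1-\kappa_2+\kappa_3-\kappa_4,\;\ |\kappa_1-\kappa_2-\kappa_3+\kappa_4|\bigr).$$
Inducing $\mathbb S^\kappa\mathbb C^4$ from $SO_6$ to $O_6$ gives $W$ if $\sigma_3>0$, and $W\oplus(W\otimes\det)$ if $\sigma_3=0$ [FH, §19.5]. By Frobenius reciprocity, $b_{\gamma\kappa}$ is the sum of the multiplicities of these one or two modules in $\mathbb S^\gamma\mathbb C^6$.

Jang and Kwon [JK, Theorem 1.1 and §4] express the multiplicity of any irreducible $O_N$-module in any $\mathbb S^\gamma\mathbb C^N$ as a count of Littlewood–Richardson tableaux with explicit flag conditions. Inserting their rule in Proposition 5 and expanding as in Corollary 3 gives a subtraction-free tableau count for $r_\lambda^\mu$ whenever $\lambda_1\le4$.
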